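\documentclass[oneside,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\cyc}{\mathfrak{S}}

\begin{document}

\title{A short proof of Storm's construction of naturally reductive spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

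\begin{abstract}
A short proof is given of Storm's theorem that every $(\fk,B)$-extension of a
naturally reductive infinitesimal model is again such a model. The first Bianchi
identity is tested on the base, where the new terms cancel, and against one fiber
vector, where it turns into the Jacobi identity of $\fk$. The same argument shows
that the coefficient $2$ in the torsion is forced.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A naturally reductive space carries a metric connection whose torsion $T$ is a
$3$-form and for which both $T$ and the curvature $R$ are parallel. Locally such a
space is determined by the values of $T$ and $R$ at one point, its infinitesimal
model. To construct examples one therefore has to solve a system of quadratic
equations for two tensors on a vector space.

The solutions are classified up to dimension $6$ in \cite{AFF}, and in dimensions
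$7$ and $8$ in \cite{StormClass}. An important source of solutions is the
$(\fk,B)$-extension of Storm \cite{Storm}. It enlarges a given model by a Lie algebra
$\fk$ of derivations with an invariant metric $B$. Applied to Euclidean space it
gives the nilpotent examples of Gordon \cite{Gordon}, and by \cite{StormStructure}
every model arises in this way from a base whose transvection algebra is the sum of
a semisimple and an abelian ideal. The main theorem of \cite{Storm} states that the
extension is again a naturally reductive model.

Storm's proof has two steps: the new tensors are invariant under the curvature
operators, and they satisfy the first Bianchi identity, which is written as an
equality of $4$-forms. Both steps are computations in the exterior algebra, and in
the second the two $4$-forms are expanded completely. Another route is through the
double extension of Medina and Revoy \cite{MR}. Ovando \cite{Ovando} took it earlier
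for a base which is a Lie group with a bi-invariant metric, and Storm identifies a
double extension after proving his theorem. For a general base this route needs
Kostant's invariant form \cite{Kostant}, the larger Lie algebra with its form, and a
computation of the brackets on a suitable complement. For abelian $\fk$ there is also
a construction on the level of manifolds by Ernst and Galaev \cite{EG}.

We keep Storm's two steps and remove the computations from both. Invariance holds by
transport of structure. For the Bianchi identity we do not expand any $4$-form, but
insert one fiber vector $d$. The operator $T(d,\cdot)$ is the sum of a symmetry of $T$
and $\ad(d)$. The symmetry drops out of the cyclic sum, and after subtracting the
curvature only the Jacobi identity of $\fk$ is left. The resulting identity
\eqref{eq:key} is the new ingredient, and no auxiliary Lie algebra or invariant form
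is needed. Inserting a vertical vector into the Bianchi identity is a known device in
the opposite direction, where it expresses curvature in terms of torsion, see
\cite{CMS,MS}.

In Section \ref{sec:prelim} we fix conventions and recall some standard linear
algebra of infinitesimal models.

In Section \ref{sec:construction} we state the construction and prove the theorem.

In Section \ref{sec:further} we draw two further conclusions from the proof.

\section{Preliminaries}\label{sec:prelim}

Let $(V,g)$ be a Euclidean vector space. We identify $A\in\so(V)$ with the $2$-form
$A(X,Y)=g(AX,Y)$. For maps $T:\Lambda^2V\to V$ and $R:\Lambda^2V\to\so(V)$ we write
\[
T(X,Y,Z)=g(T(X,Y),Z),\qquad R(X,Y,Z,W)=g(R(X,Y)Z,W).
\]
The symbol $\cyc$ denotes the cyclic sum over the first three variables $X,Y,Z$, and a
dot denotes the action of $\so(V)$ on tensors. The pair $(T,R)$ is a \emph{naturally
reductive infinitesimal model} if $T$ is a $3$-form and
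\begin{align}
&R(X,Y)\cdot T=0,\qquad R(X,Y)\cdot R=0,\label{eq:inv}\\
&\cyc\,R(X,Y)Z=\cyc\,T(T(X,Y),Z),\tag{B.1}\label{eq:B1}\\
&\cyc\,R(T(X,Y),Z)=0.\tag{B.2}\label{eq:B2}
\end{align}

A \emph{naturally reductive decomposition} is a Lie algebra $\g=\h\oplus\m$, with $\h$
a subalgebra and $[\h,\m]\subset\m$, together with an $\ad(\h)$-invariant metric $g_0$
on $\m$ for which $g_0([x,y]_\m,z)$ is a $3$-form. Its model is
\begin{equation}\label{eq:base}
T_0(x,y)=-[x,y]_\m,\qquad R_0(x,y)z=-[[x,y]_\h,z].
\end{equation}
Every naturally reductive model has this form, by the Nomizu construction
\cite{Nomizu}.

For a $3$-form $T$ and any $R$ we put
\[
Q(X,Y,Z,W):=g(T(X,Y),T(Z,W))-R(X,Y,Z,W),\qquad \beta:=\cyc\,Q .
\]
Since $g(T(T(X,Y),Z),W)=g(T(X,Y),T(Z,W))$, equation \eqref{eq:B1} says that $\beta=0$.
In that case $Q$ is skew in each pair of variables and has vanishing cyclic sum. Like
the Riemann tensor it is then symmetric under exchange of the two pairs, and hence so
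is $R$. Thus the curvature of a model lies in $\Lambda^2V\odot\Lambda^2V$. We also note
that for $A\in\so(V)$
\begin{equation}\label{eq:AT}
\cyc\,T(X,Y,AZ)=-(A\cdot T)(X,Y,Z).
\end{equation}
The next lemma is well known, cf.\ \cite{AFF}.

\begin{lem}\label{lem:basic}
Let $T\in\Lambda^3V$ and $R\in\Lambda^2V\odot\Lambda^2V$. Then $\beta$ is a $4$-form,
and \eqref{eq:inv} implies \eqref{eq:B2}.
\end{lem}

\begin{proof}
The tensor $Q$ is skew in each pair and symmetric in the pairs. So $\beta$ is
alternating in its first three variables, and
$\beta(X,Y,Z,Z)=Q(Y,Z,X,Z)-Q(X,Z,Y,Z)=0$. For $A=R(U,W)$ the symmetry of $R$ and
\eqref{eq:AT} give
\[
\cyc\,R(T(X,Y),Z,U,W)=\cyc\,g(A\,T(X,Y),Z)=(A\cdot T)(X,Y,Z),
\]
which vanishes by \eqref{eq:inv}.
\end{proof}

\section{The construction}\label{sec:construction}

Fix a naturally reductive decomposition $\g=\h\oplus\m$ with metric $g_0$ and model
$(T_0,R_0)$. Let $\fk$ be a subalgebra of
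\[
\s(\g):=\{f\in\Der(\g): f(\h)=0,\ f(\m)\subset\m,\ f|_\m\in\so(\m)\},
\]
and let $B$ be an $\ad(\fk)$-invariant metric on $\fk$. Let $\n$ be a copy of $\fk$,
which we identify with $\fk$ throughout, and equip $V:=\n\oplus\m$ with the metric
$g:=B+g_0$. Tensors on $\n$ or on $\m$ are extended by zero to $V$. We put
$\varphi(k):=k|_\m$ and $\psi(k):=\ad(k)\oplus\varphi(k)\in\so(V)$.

\begin{defn}[Storm \cite{Storm}]\label{def:ext}
Let $k_1,\dots,k_l$ be an orthonormal basis of $\fk$ and $n_1,\dots,n_l$ its copy in
$\n$. The \emph{$(\fk,B)$-extension} of $(T_0,R_0)$ is the pair
\begin{equation}\label{eq:TR}
T=T_0+\sum_{i=1}^l\varphi(k_i)\wedge n_i+2T_\n,\qquad
R=R_0+\sum_{i=1}^l\psi(k_i)\odot\psi(k_i),
\end{equation}
where $T_\n(a,b,c)=B([a,b],c)$ for $a,b,c\in\n$.
\end{defn}

The normalizations are $(A\wedge n)(X,Y,Z)=\cyc\,A(X,Y)g(n,Z)$ and
$(A\odot A)(X,Y)=A(X,Y)A$. Clearly $T\in\Lambda^3V$ and
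$R\in\Lambda^2V\odot\Lambda^2V$, and neither depends on the orthonormal basis. By
Lemma \ref{lem:basic} only \eqref{eq:inv} and \eqref{eq:B1} have to be proved.

\begin{prop}\label{prop:inv}
The tensors $T$ and $R$ are invariant under $\psi(k)$ for $k\in\fk$ and under
$\ad(h)|_\m$ for $h\in\h$. In particular \eqref{eq:inv} holds.
\end{prop}

\begin{proof}
Let $D\in\Der(\g)$ be $k$ or $\ad(h)$. Then $e^{tD}$ is an automorphism of $\g$ which
preserves $\h$, $\m$ and $g_0$. Conjugation by $e^{tD}$ preserves $\fk$ and $B$. For
$D=k$ this is the invariance of $B$, and for $D=\ad(h)$ it holds because
$[k',\ad(h)]=\ad(k'(h))=0$ for all $k'\in\fk$. So $e^{tD}$ is an automorphism of the
data $(\g,\h,\m,g_0,\fk,B)$, and these determine $T$ and $R$. Hence the induced isometry
\[
a+x\longmapsto e^{tD}a\,e^{-tD}+e^{tD}x\qquad(a\in\n,\ x\in\m)
\]
of $V$ fixes $T$ and $R$. Its derivative at $t=0$ is $\psi(k)$ or $\ad(h)|_\m$,
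respectively. By \eqref{eq:base} and \eqref{eq:TR} each $R(X,Y)$ is a sum of such
operators.
\end{proof}

\begin{prop}\label{prop:bianchi}
The pair $(T,R)$ satisfies \eqref{eq:B1}.
\end{prop}

\begin{proof}
By Lemma \ref{lem:basic}, $\beta$ is a $4$-form. It therefore suffices to show that it
vanishes when all four arguments lie in $\m$, and when the last one lies in $\n$.

For $x,y\in\m$ we have $T(x,y)=T_0(x,y)+\sum_i\varphi(k_i)(x,y)\,n_i$. On $\m$ the
extension thus adds the same quantity $\sum_i\varphi(k_i)(x,y)\,\varphi(k_i)(z,w)$ to
both terms of $Q(x,y,z,w)$. So there $\beta$ agrees with the corresponding form of
$(T_0,R_0)$, which is zero.

Now let $d\in\n$, and let $X,Y,Z\in V$ have $\n$-components $a,b,c$. From \eqref{eq:TR}
we read off that $T(d,\cdot)=\varphi(d)+2\,\ad(d)=\psi(d)+\ad(d)$ and that
$R(Z,d)=\sum_iB([k_i,c],d)\,\psi(k_i)$. By the invariance of $B$ this gives
\begin{equation}\label{eq:fiber}
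\begin{aligned}
T(Z,d)&=[c,d]-\psi(d)Z,\\
T(X,Y,d)&=\psi(d)(X,Y)+B([a,b],d),\\
R(X,Y,Z,d)&=\psi([c,d])(X,Y).
\end{aligned}
\end{equation}
The second line, with $[c,d]$ in place of $d$, and the third line show that
\[
T(X,Y,[c,d])-R(X,Y,Z,d)=B([a,b],[c,d]).
\]
Since $Q(X,Y,Z,d)=T(X,Y,T(Z,d))-R(X,Y,Z,d)$, the first line now yields
\begin{equation}\label{eq:key}
Q(X,Y,Z,d)=B([[a,b],c],d)-T(X,Y,\psi(d)Z).
\end{equation}
The cyclic sum of the first term is zero by the Jacobi identity of $\fk$. That of the
second is zero by \eqref{eq:AT}, because $\psi(d)\cdot T=0$ by Proposition
\ref{prop:inv}.
\end{proof}

Lemma \ref{lem:basic} and Propositions \ref{prop:inv} and \ref{prop:bianchi} together
prove the result.

\begin{theorem}[Storm \cite{Storm}]\label{thm:main}
Every $(\fk,B)$-extension of a naturally reductive infinitesimal model on $(\m,g_0)$ is
a naturally reductive infinitesimal model on $(\n\oplus\m,B+g_0)$.
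\end{theorem}

The base is not assumed to be globally homogeneous. Whether the extension is globally
homogeneous is a separate question, for which we refer to \cite{Storm}.

\section{Further remarks on the construction}\label{sec:further}

The proof of Proposition \ref{prop:bianchi} explains the factor $2$ in \eqref{eq:TR}. One
copy of $\ad(d)$ completes $\varphi(d)$ to the symmetry $\psi(d)$, and the other one
cancels the curvature. No other factor is possible.

\begin{prop}
Suppose that $\fk$ is not abelian, and let $T^s$ be obtained from $T$ by replacing
$2T_\n$ with $sT_\n$, where $s\in\R$. Then $(T^s,R)$ satisfies \eqref{eq:B1} only for $s=2$.
\end{prop}

\begin{proof}
The proof of Proposition \ref{prop:inv} applies to $T^s$ as well. We now have
$T^s(d,\cdot)=\psi(d)+(s-1)\ad(d)$, so \eqref{eq:key} becomes
\[
Q(X,Y,Z,d)=(s-2)\,\psi([c,d])(X,Y)+(s-1)^2B([[a,b],c],d)-T^s(X,Y,\psi(d)Z).
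\]
The last two terms again have vanishing cyclic sum. For $x,y\in\m$ and $c,d\in\n$ we get
$\beta(x,y,c,d)=(s-2)\,\varphi([c,d])(x,y)$. As $\varphi$ is injective and
$[\fk,\fk]\neq0$, this vanishes identically only for $s=2$.
\end{proof}

\begin{rem}
Positivity of the metrics played no role. Theorem \ref{thm:main} and its proof remain
valid for non-degenerate $g_0$ and $B$ of any signature, provided that each sum over $i$
is weighted with the signs $B(k_i,k_i)=\pm1$.
\end{rem}

\end{document}
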